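\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\def\id{\mathrm{id}}
\def\Imm{\mathrm{Im}\,}
\def\Spec{\mathrm{Spec}\,}
\def\OO{\mathcal{O}}
\def\PP{\mathbb{P}}

\begin{document}

\begin{center}
{\Large Rota---Baxter operators on curves and on algebras\\ of finite transcendence degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify all Rota---Baxter operators, of every weight, on the ring of functions on a smooth algebraic curve over an algebraically closed field $F$ of characteristic zero. Each of them is an integral, a sum, or a projection coming from partial fractions or from an action of the infinite dihedral group. This solves the classification problem for $F[x]$ and $F[x,x^{-1}]$, where only monomial or injective operators had been described. In higher dimension, we show that an operator of weight zero on a domain of finite transcendence degree is an integral along a chain of derivations. We also prove that the spectrum of an $F$-linear Rota---Baxter operator of weight $\lambda$ lies in $\{0,-\lambda\}$ for every unital algebra which is finite-dimensional over an extension of $F$ of finite transcendence degree.
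\end{abstract}

\section{Introduction}

Let $A$ be an algebra over a field $F$ and let $\lambda\in F$. By a Rota---Baxter operator (RB-operator) of weight $\lambda$ we mean a linear map $R\colon A\to A$ satisfying
\begin{equation}\label{RB}
R(x)R(y)=R(R(x)y+xR(y)+\lambda xy),\quad x,y\in A.
\end{equation}
The notion is due to G.~Baxter~\cite{Baxter} and was developed by G.-C.~Rota~\cite{Rota}; see~\cite{Guo} for its history and applications. There are three model examples. Integration has weight zero, and summation has nonzero weight. Finally, if $A=B_1\oplus B_2$ is a direct vector-space sum of two subalgebras, then $-\lambda$ times the projection onto either summand has weight $\lambda$. Operators of the last kind are called splitting.

V.~Gubarev~\cite{Spectrum} proved that an RB-operator on a finite-dimensional unital algebra satisfies $R^k(R+\lambda\id)^l=0$ for some $k,l$. In characteristic zero he proved this for all unital algebraic algebras. The first algebra on which the statement fails is $F[x]$, and there only special classes of operators have been classified.

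S.~Zheng, L.~Guo, and M.~Rosenkranz~\cite{ZGR} described the injective monomial operators of weight zero on $F[x]$ and conjectured the form of all injective ones. H.~Yu~\cite{Yu} found all monomial operators. V.~Gubarev and A.~Perepechko~\cite{GP} proved the conjecture of~\cite{ZGR}, and injective operators of nonzero weight were recently described in~\cite{Injective}. A.~Khodzitskii classified the monomial operators on $F[x,x^{-1}]$~\cite{Laurent} and some families of monomial operators on $F[x,y]$~\cite{Khod}.

We drop both restrictions and treat all smooth curves at once. From now on, $F$ has characteristic zero. For a smooth connected projective curve $C$ and a subset $S\subseteq C$, let $\OO_S$ be the algebra of rational functions on $C$ with all poles in $S$. The set $S$ may be infinite. Thus $F[x]$, $F[x,x^{-1}]$, and $F(x)$ are the algebras $\OO_S$ for $C=\PP^1$ and $S=\{\infty\}$, $\{0,\infty\}$, $\PP^1$.

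\medskip
{\bf Main Theorem}.
Let $F$ be algebraically closed and let $A=\OO_S$ with $S\neq\emptyset$.

a) The nonzero RB-operators of weight zero on $A$ are exactly the maps
$$
R(f)=\int_0^y E(f)\,dy,
$$
where $y\in A\setminus F$ and $E\colon A\to F[y]$ is a nonzero $F[y]$-linear map. Such a map $E$ exists if and only if $S$ is the set of poles of $y$.

b) Let $\lambda\neq0$. The non-splitting RB-operators of weight $\lambda$ on $A$ are exactly the following ones: $A=F[a]$ and
$$
R(g(a))=G(a),\quad\mbox{where}\quad G(t+\lambda)-G(t)=\lambda g(t),\quad G(0)=0.
$$

c) Up to the order of the summands, the decompositions $A=B_1\oplus B_2$ into two subalgebras are exactly the following ones. The algebra $B_1$ is one member of a pair $\{A_1,A_2\}$ from the list below, and $B_2$ is an ideal of codimension one in the other member.

\begin{itemize}
\item[(P)] Let $P\subseteq S$, and let $z\colon C\to\PP^1$ be a nonconstant map which is injective on $P$, unramified at the points of $P$, and satisfies $z^{-1}(z(P))\subseteq S$. Then $A_1=\OO_{S\setminus P}$, and $A_2$ consists of all $r(z)$, where $r$ is a rational function with poles in $z(P)$.
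\item[(D1)] $A=F[x]$ and $A_i=F[(x-c_i)^2]$, where $c_1\neq c_2$.
\item[(D2)] $A=F[x,x^{-1}]$ and $A_i=F[x+c_ix^{-1}]$, where $c_1,c_2\in F^*$ and $c_1/c_2$ is not a root of unity.
\end{itemize}

The pairs (P) are partial fraction expansions; $P=\emptyset$ gives the pair $\{A,F\}$. The pairs (D1) and (D2) are the invariants of two involutions generating an infinite dihedral group.

\begin{table}[h]
\begin{center}
Table: RB-operators on curves

\medskip
\begin{tabular}{c|c|c|c}
Algebra & $\lambda=0$ & $\lambda\neq0$, non-splitting & $\lambda\neq0$, splitting\\
\hline
$F[x]$ & integrals & sums & (P), (D1)\\
$F[x,x^{-1}]$ & integrals & none & (P), (D2)\\
other $\OO_S$, $S$ finite & integrals & none & (P)\\
$\OO_S$, $S$ infinite & only $0$ & none & (P)
\end{tabular}
\end{center}
\end{table}

We also obtain two results in arbitrary dimension.

In~\S3 (Theorem~1), we prove the equality $R^k(R+\lambda\id)^l=0$ for every unital, not necessarily associative, algebra which is finite-dimensional over a field $K\supseteq F$ of finite transcendence degree. The operator is only assumed to be $F$-linear; the case $K=F$ is the theorem of~\cite{Spectrum}. The same holds for semilocal associative algebras of finite Gelfand---Kirillov dimension. It follows that a field of finite transcendence degree has no nonzero RB-operators of weight zero and no non-splitting ones of nonzero weight.

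In~\S4 (Theorem~2), we describe the structure of RB-operators of weight zero on any domain of finite transcendence degree. In particular, every injective one on $F[x_1,\ldots,x_n]$ is a right inverse of a rational vector field. This is an analogue of the conjecture of~\cite{ZGR} in several variables. Part a) of the Main Theorem is derived from Theorem~2.

Parts b) and c) are proved in~\S5 and~\S6. In~\S7, we write out the lists for $F[x]$ and $F[x,x^{-1}]$ and state what remains open.

\section{Preliminaries}

Subalgebras need not contain the unit. A domain is a commutative associative unital algebra without zero divisors. Given an RB-operator $R$ of weight $\lambda$, we put $\hat R=R+\lambda\id$. It is well known~\cite{Guo} that $-\hat R$ is also an RB-operator of weight $\lambda$, and that $R$ and $\hat R$ are homomorphisms to $A$ from the algebra $A$ with the product $R(x)y+xR(y)+\lambda xy$.

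\medskip
{\bf Lemma 1}~\cite[Lemma~8]{Spectrum}.
For all $n\geq1$, we have $\ker R^n\cdot\Imm\hat R^n\subseteq\ker R^n$. If $\lambda\neq0$, then $\ker R$ is an ideal of $\Imm\hat R$.

\medskip
Let $L_x$ denote the left multiplication by $x$. Then~\eqref{RB} reads
\begin{equation}\label{RBop}
L_{R(x)}R=R(L_{R(x)}+L_x\hat R).
\end{equation}
For $G\in F(t)$, put $\delta G=G'$ if $\lambda=0$, and $\delta G=(G(t+\lambda)-G(t))/\lambda$ otherwise. With $\sigma=\id+\lambda\delta$ we have
\begin{equation}\label{Leibniz}
\delta(GH)=\delta(G)H+\sigma(G)\delta(H),
\end{equation}
and $\delta\colon tF[t]\to F[t]$ is a bijection.

The next lemma collects facts which are essentially known; see~\cite{Miller,Unital,Spectrum,Extremal}. We include a proof because we need part c) without assuming that $A$ is algebraic.

\medskip
{\bf Lemma 2}.
Let $R$ be an RB-operator of weight $\lambda$ on a unital algebra $A$. Put $a=R(1)$ and $L=L_a$.

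a) $[L,R]=R\hat R$, and $[a,R(y)]=R([a,y])$ for all $y\in A$.

b) For $G\in F[t]$ and $g=\delta G$, we have $G(L)R=R(G(L)+g(L)\hat R)$. If $G(0)=0$, then $R(g(L)1)=G(L)1$. In particular, $F[L]1=F[R]1$.

c) If $G(L)1=0$ for a nonzero $G\in F[t]$, then $(R\hat R)^m=0$ for some $m$.

d) If $\lambda\neq0$ and $a\in F$, then $R$ is splitting. If $\lambda=0$, then $1\notin\Imm R$.

{\sc Proof}.
a) Apply~\eqref{RB} to the pairs $(1,y)$ and $(y,1)$.

b) Both formulas follow by induction for $G=t^n$. One uses $LR=R(L+\hat R)$ and $\delta(tG)=G+(t+\lambda)g$. For the first formula, one also notes that $G(L)R=R\Gamma$ with $\Gamma=G(L)+g(L)\hat R$ implies $\hat R\Gamma=(G+\lambda g)(L)\hat R$.

c) The space $F[L]1$ is finite-dimensional and invariant under $L$ and $R$. Let $h$ be the minimal polynomial of $R$ on it. Since $[L,h(R)]=h'(R)R\hat R$, the polynomial $h$ divides $t(t+\lambda)h'$. So its roots lie in $\{0,-\lambda\}$, and $1=u+v$ with $R^nu=\hat R^nv=0$ for some $n$. We finish as in~\cite{Spectrum}. Let $y\in\Imm(R\hat R)^n$. Lemma~1 for $R$ and for $-\hat R$ shows that $y=uy+vy$ is killed by $(R\hat R)^n$.

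d) If $a\in F$, then $R\hat R=0$ by a). So $A=\ker R\oplus\ker\hat R$, and both kernels are subalgebras. If $\lambda=0$ and $R(x)=1$, then~\eqref{RB} gives $1=R(2x)=2$. \hfill$\square$

\medskip
We use the Riemann---Roch theorem freely, together with two standard facts.

\medskip
{\bf Lemma 3}.
Let $F$ be algebraically closed.

a) Let $B\neq F$ be a unital subalgebra of $F(C)$, and let $\tilde B$ be its integral closure in its own field of fractions. Then $\tilde B=\OO_T$ for a nonempty subset $T$ of the curve of this field, and $\dim\tilde B/B<\infty$.

b) If an automorphism of $C$ has infinite order and has a finite orbit, then $C=\PP^1$. In a suitable coordinate, the automorphism is $x\mapsto x+1$, or $x\mapsto qx$ with $q$ not a root of unity.

{\sc Proof}.
a) The ring $\tilde B$ is an intersection of valuation rings, so it has the form $\OO_T$. Take a finitely generated $B_0\subseteq B$ with the same field of fractions, and $c\neq0$ with $c\tilde B_0\subseteq B_0$. The ring $B\tilde B_0$ is an overring of a Dedekind domain. Hence it is integrally closed and equals $\tilde B$. Thus $c\tilde B\subseteq B$, and $\tilde B/c\tilde B$ is finite-dimensional.

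b) In positive genus, the stabilizer of a point in the automorphism group is finite. \hfill$\square$

\section{Spectrum in finite transcendence degree}

The idea is that a transcendental $R(1)$ forces $A$ to contain arbitrarily many independent ``logarithms''. Fix $c_1,\ldots,c_n\in F$ which are pairwise distinct modulo $\lambda\mathbb Z$. Put
$$
f_i=\frac1{t-c_i},\qquad \Lambda=F[t,f_1,\ldots,f_n].
$$
Extend $\delta$ to $F(t)[X]=F(t)[X_1,\ldots,X_n]$ by $\delta X_i=f_i$ and~\eqref{Leibniz}. For $\lambda=0$ it is a derivation. For $\lambda\neq0$, the map $\sigma$ is the automorphism $t\mapsto t+\lambda$, $X_i\mapsto X_i+\lambda f_i$. The following lemma is classical; see A.~Ostrowski~\cite{Ostrowski} and M.~Karr~\cite{Karr}.

\medskip
{\bf Lemma 4}.
The kernel of $\delta$ on $F(t)[X]$ is $F$. Every nonzero $\delta$-invariant ideal of $F(t)[X]$ contains $1$.

{\sc Proof}.
For $g\in F(t)$, the residues of $\delta g$ at the points of any class $c+\lambda\mathbb Z$ sum to zero. So no nontrivial $F$-linear combination of the $f_i$ lies in $\delta F(t)$.

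The kernel of $\delta$ on $F(t)$ is $F$. Suppose $\delta p=0$, where $p$ has degree $k\geq1$ in $X$ and homogeneous components $p_j$. Let $\delta_0$ apply $\delta$ to the coefficients only. Then $\delta_0p_k=0$, so $p_k\in F[X]$, and
$$
\delta_0p_{k-1}+\sum_i f_i\,\partial p_k/\partial X_i=0.
$$
Hence all $\partial p_k/\partial X_i$ vanish, a contradiction.

In a nonzero invariant ideal, take a monic $p$ with the least leading monomial in the degree-lexicographic order. Then $\delta p$ involves only smaller monomials. So $\delta p=0$ and $p=1$. \hfill$\square$

\medskip
{\bf Lemma 5}.
Let $\Phi\colon\Lambda[X]\to A$ be a linear map whose kernel $I$ is an ideal. Suppose that
\begin{equation}\label{Phi}
\Phi(p)=R(\Phi(\delta p))\quad\mbox{for all }p\in F[t,X]\mbox{ with zero constant term}.
\end{equation}
If $I\cap F[t]=0$, then $I=0$.

{\sc Proof}.
We show that the ideal $J=F(t)I$ of $F(t)[X]$ is $\delta$-invariant. Since $1\notin J$, Lemma~4 then gives $J=0$.

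Fix $k$. Let $V\subset F[t,X]$ consist of the polynomials of degree at most $k$ in $X$, and let $V_m\subset V$ consist of those of degree at most $m$ in $t$. Put $U=\{p\in V\mid\delta p\in V\}$ and $q=\prod_i(t-c_i)^k$. By~\eqref{Leibniz}, $U$ contains $\sigma^{-1}(q)V$. So $U$ has a finite codimension $e$ in $V$.

The map $\delta$ does not raise the degree in $t$, and its kernel is $F$. Thus $\delta(U\cap V_m)$ has codimension at most $e+1$ in $V_m$. Let $Z$ be the space of all $p\in U$ with zero constant term and with $\delta p\in I$. Then
$$
\dim(Z\cap V_m)=\dim(\delta(U\cap V_m)\cap I)\geq\dim(I\cap V_m)-e-1
$$
for all $m$. On the other hand, $Z\subseteq I$ by~\eqref{Phi}. Therefore $Z$ has finite codimension in $I\cap V$.

So for every $p\in I\cap V$ there is a nonzero $u\in F[t]$ with $up\in Z$. Then $\delta(u)p+\sigma(u)\delta p\in I$, whence $\delta p\in J$. As $k$ varies, such elements $p$ span $J$ over $F(t)$. By~\eqref{Leibniz}, $J$ is invariant. \hfill$\square$

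\medskip
Now let $A$ be unital, $a=R(1)$, and $L=L_a$. Suppose that all $L-c_i\,\id$ are invertible. Put $f_0=1$ and, for $0\leq i\leq n$,
$$
e_i=f_i(L)1,\qquad \ell_i=R(e_i),\qquad L_i=L_{\ell_i}.
$$
Thus $L_0=L$. By~\eqref{RB},
\begin{equation}\label{comm}
[\ell_i,\ell_j]=R([\ell_i,e_j]+[e_i,\ell_j]+\lambda[e_i,e_j]).
\end{equation}

{\bf Lemma 6}.
Suppose that $A$ is associative, or is a finite-dimensional algebra over a field $K\supseteq F$. Then there is an $R$-invariant subspace $W\ni1$ which is preserved by all $L_i$ and $f_i(L)$, on which these operators commute, and on which
\begin{equation}\label{Li}
L_iR=R(L_i+f_i(L)\hat R).
\end{equation}

{\sc Proof}.
If $A$ is associative, take $W=A$. We have $e_i=f_i(a)$, so~\eqref{Li} is~\eqref{RBop}. By Lemma~2a, each $\ell_i$ commutes with $a$ and hence with all $e_j$. By~\eqref{comm}, the $\ell_i$ commute with each other.

In the second case, $\Lambda(L)\subseteq K[L]$. Let $W$ be the least $F$-subspace containing $1$ and invariant under $R$ and $\Lambda(L)$. We use the following principle.

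\smallskip
$(*)$ If $T$ is $K$-linear, $T1=0$, and $TR=RT$ on $W$, then $T=0$ on $W$.
\smallskip

Indeed, consider $W'=\{y\in W\mid TL^jy=0\mbox{ for all }j\geq0\}$. It contains $1$, since $F[L]1=F[R]1$. It is $\Lambda(L)$-invariant, since $T$ is $K$-linear. It is $R$-invariant, since $L^jR\in\sum_iF[R]L^i$ by Lemma~2a. So $W'=W$.

Put $T_G=L_{G(L)1}-G(L)$. For $G\in tF[t]$, the equality~\eqref{RBop} and Lemma~2b give $T_GR=R(T_G+T_{\delta G}\hat R)$. By $(*)$ and induction on the degree, $T_G=0$ on $W$ for all $G\in F[t]$. By linearity, this holds for all $G\in K[t]$. Hence $L_{e_i}=f_i(L)$ on $W$, and~\eqref{Li} follows from~\eqref{RBop}.

Put $\Gamma_i=L_i+f_i(L)\hat R$. By~\eqref{Li}, $\hat R\Gamma_i=(L_i+\lambda f_i(L))\hat R$ on $W$. Therefore, on $W$,
\begin{equation}\label{Gamma}
[\Gamma_i,\Gamma_j]=[L_i,L_j]+\bigl([L_i,f_j(L)]+[f_i(L),L_j]\bigr)\hat R.
\end{equation}
Take $j=0$. The space $W$ is $\Gamma_0$-invariant, and $LR=R\Gamma_0$ on all of $A$. So $[L_i,L]R=R[\Gamma_i,\Gamma_0]=R[L_i,L]$ on $W$. Also $[L_i,L]1=R([e_i,a])=0$, because $e_ia=f_i(L)L1=ae_i$. By $(*)$, on $W$ the operator $L_i$ commutes with $L$, and so with $K[L]$.

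Together with~\eqref{Li}, this shows that $\{y\in W\mid L_iy\in W\}$ is invariant under $\Lambda(L)$ and $R$. It contains $1$, so $W$ is $L_i$-invariant. Now~\eqref{Li} and~\eqref{Gamma} give $[L_i,L_j]R=R[L_i,L_j]$ on $W$ for all $i,j$. Moreover, $\ell_ie_j=f_j(L)\ell_i=e_j\ell_i$ and $e_ie_j=e_je_i$. So $[L_i,L_j]1=0$ by~\eqref{comm}, and $(*)$ applies again. \hfill$\square$

\medskip
{\bf Theorem 1}.
Let $A$ be a unital $F$-algebra of one of the following kinds:

(i) a finite-dimensional algebra over a field $K$ of finite transcendence degree over $F$;

(ii) a semilocal associative algebra of finite Gelfand---Kirillov dimension.

\noindent Then every $F$-linear RB-operator $R$ of weight $\lambda$ on $A$ satisfies $R^k(R+\lambda\id)^l=0$ for some $k,l$. In particular, $\Spec(R)\subseteq\{0,-\lambda\}$.

{\sc Proof}.
By Lemma~2c, it suffices to refute the assumption that $G(L)1\neq0$ for all nonzero $G\in F[t]$.

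The operator $L-c\,\id$ is invertible for all but finitely many $c\in F$. In case (i) this is clear. In case (ii), the quotient of $A$ by the Jacobson radical is a right module of finite length, so $L$ has finitely many eigenvalues on it, and invertibility lifts modulo the radical. Hence we may choose $c_1,\ldots,c_n$ as above for every $n$.

By Lemma~6, $W$ is a $\Lambda[X]$-module, where $t$ acts as $L$ and $X_i$ as $L_i$. Put $\Phi(p)=p\cdot1$ and $X_0=t$. The equality~\eqref{Phi} holds for $p=X_i$. If it holds for $p$, then by~\eqref{Li}
$$
\Phi(X_ip)=L_iR\Phi(\delta p)=R\Phi(X_i\delta p+f_ip+\lambda f_i\delta p)=R\Phi(\delta(X_ip)).
$$
So~\eqref{Phi} holds, and $\Phi$ is injective by Lemma~5.

In case (ii), $a,\ell_1,\ldots,\ell_n$ generate a polynomial algebra in $n+1$ variables, which is impossible for large $n$. In case (i), fix a $K$-basis of $A$. The coordinates of $1$ and the matrix entries of $L_0,\ldots,L_n$ generate an $F$-subalgebra of $K$ of growth $O(m^d)$, where $d$ is the transcendence degree of $K$. So $\Phi$ maps the polynomials in $F[t,X]$ of degree at most $m$ into a space of dimension $O(m^d)$. This is impossible for $n\geq d$. \hfill$\square$

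\medskip
{\bf Corollary 1}.
Let $A$ be a field of finite transcendence degree over $F$. Then every RB-operator of weight zero on $A$ is zero, and every RB-operator of nonzero weight is splitting.

{\sc Proof}.
By the proof of Theorem~1, $a=R(1)$ is algebraic over $F$. Let $g$ be its minimal polynomial, and let $\delta G=g$, $G(0)=0$. By Lemma~2b, $g$ divides $G$. If $\lambda=0$, it follows that $g^2$ divides $G$. If $\lambda\neq0$, then $g$ divides $\sigma G=G+\lambda g$, so $g\cdot\sigma^{-1}(g)$ divides $G$. As $\deg G=\deg g+1$, we get $a\in F$.

For $\lambda\neq0$ we apply Lemma~2d. For $\lambda=0$ it gives $R(1)=0$. Since $f\mapsto R(xf)$ is again an RB-operator of weight zero, $R(x)=0$ for every $x$. \hfill$\square$

\medskip
{\bf Remark 1}.
Integration on $F[x]$ and on $F[[x]]$ shows that neither semilocality nor the finiteness of the dimension can be omitted in (ii).

\section{Main Theorem in weight zero}

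{\bf Theorem 2}.
Let $A$ be a domain of finite transcendence degree $d$ over $F$, and let $R$ be an RB-operator of weight zero on $A$. Then there is a chain of subspaces
$$
A=M_0\supset M_1\supset\ldots\supset M_s=\ker R,\qquad s\leq d,\qquad R(M_i)M_i\subseteq M_i,
$$
with the following property. For $i<s$, the field of fractions $K_i$ of $F+R(M_i)$ has a nonzero $F$-derivation $D_i$ such that $D_iR\colon M_i\to K_i$ is $R(M_i)$-linear with kernel $M_{i+1}$.

If $R$ is injective, then $K_0$ is the field of fractions of $A$, and one may take $D_0$ with $D_0R=\id$.

{\sc Proof}.
Suppose that $M=M_i\neq\ker R$ has been constructed. Then $B=R(M)$ is a nonzero subalgebra without $1$. Put $B^+=F\oplus B$ and $K=K_i$. By Lemma~1, $N=M/\ker R$ is a $B^+$-module. The inverse of $R$ is a bijection $\partial\colon B\to N$, and it is a derivation by~\eqref{RB}. Put $\partial1=0$. We claim that
$$
\dim_K K\otimes_{B^+}N=1.
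$$

The domain $B^+$ has the proper nonzero ideal $B$, so it is not algebraic over $F$. Choose a transcendence basis $b_1,\ldots,b_e\in B$ of $K$. Every nonzero ideal of $B^+$ has nonzero intersection with $F[b]=F[b_1,\ldots,b_e]$. If $N$ were a torsion module, some nonzero $c\in B\cap F[b]$ would kill all $\partial b_j$. Then $\partial(c^2)=2c\,\partial c=0$, so $c^2=0$, which is impossible.

Suppose that the dimension is at least two. Choose a basis $\omega,\omega',\ldots$ consisting of images of elements of $N$. The coordinates of $\partial$ at $\omega$ and $\omega'$ extend to derivations $D$ and $D'$ of $K$. Both are nonzero, since $\partial$ is onto. For the same reason, for every $u\in B^+$ there is $b\in B$ with $Db=u$ and $D'b=0$.

The ring of differential operators $K[\partial/\partial b_1,\ldots,\partial/\partial b_e]$ is an iterated Ore extension of a field. So it is Noetherian without zero divisors, and it satisfies the Ore condition. Hence $QD=Q'D'$ for some nonzero operators $Q,Q'$. It follows that $Q(u)=0$ for all $u\in B^+$. But a nonzero differential operator cannot kill all of $F[b]$. The claim is proved.

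Thus $\partial b=D_i(b)\omega$ in $K\otimes N$ for a nonzero derivation $D_i$. The element $D_iR(f)$ is the coordinate of the class of $f$, so $D_iR$ is $B$-linear. Its kernel $M_{i+1}$ is a $B$-submodule containing $\ker R$. Since $D_i$ kills $R(M_{i+1})$, the transcendence degree drops at each step, and $s\leq d$.

If $R$ is injective, then $K_0\otimes A=K_0A$ is one-dimensional. So $A\subseteq K_0$, and we take $\omega=1$. \hfill$\square$

\medskip
{\sc Proof of the Main Theorem}, a).
For the operators in the statement, the two sides of~\eqref{RB} are polynomials in $y$ which vanish at $y=0$ and have equal derivatives. So they are RB-operators.

Conversely, let $R\neq0$ and $B=\Imm R$. Let $\tilde B=\OO_T$ be the integral closure of $F\oplus B$ from Lemma~3a. Since $A$ is integrally closed, $\tilde B\subseteq A$. The differentials of the field $K_0$ form a one-dimensional space. So by Theorem~2 the map $f\mapsto d(R(f))$ is $B$-linear. Its target is torsion-free, hence it is $\tilde B$-linear.

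Its image $dB$ is therefore a nonzero submodule of the module of forms regular outside $T$. Such a submodule is defined by vanishing conditions at finitely many points outside $T$. Let $\omega$ be any form regular outside $T$. By the Chinese remainder theorem, there is $g\in\tilde B$ which approximates local primitives of $\omega$ at these points, so that $\omega-dg\in dB$. Thus $\omega$ is exact.

Nonzero holomorphic forms are not exact, and neither are forms with nonzero residues. So the curve of $K_0$ is rational, $T$ is one point, and $\tilde B=F[y]$. The maximal ideal $B$ of $F\oplus B$ lies under a maximal ideal of $F[y]$. After a shift of $y$, we have $B\subseteq yF[y]$. Now $E(f)=dR(f)/dy$ is the required map.

Finally, $S$ is the set of poles of $y$ exactly when $A$ is a finite $F[y]$-module. Such a module is free, so $E$ exists. Conversely, any $E\neq0$ has the form $E(f)=\mathrm{Tr}_{F(C)/F(y)}(gf)$ with $g\neq0$. Then $gA$ lies in the trace dual of the integral closure of $F[y]$ in $F(C)$, which is a finite module. \hfill$\square$

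\section{Main Theorem for non-splitting operators}

Part b) holds for singular curves as well. The operators listed there satisfy~\eqref{RB} by~\eqref{Leibniz}, and they are not splitting, since they raise the degree. By Lemma~2b, it remains to prove the following statement.

\medskip
{\bf Theorem 3}.
Let $F$ be algebraically closed and let $A$ be a unital subalgebra of $F(C)$. If $R$ is a non-splitting RB-operator of nonzero weight on $A$, then $A=F[R(1)]$.

{\sc Proof}.
By Lemma~2d, $a=R(1)$ is nonconstant. We may assume that $\lambda=1$ and that $F(C)$ is the field of fractions of $A$.

By Lemma~2b, $R$ and $\hat R$ are injective on $F[a]$. By Lemma~1, $\ker R$ is an ideal of the domain $F+\Imm\hat R$. This domain contains $F[a]$ and is algebraic over it. So every nonzero ideal meets $F[a]$ nontrivially, and $\ker R=0$. In the same way, $\ker\hat R=0$.

Thus $\theta=\hat RR^{-1}\colon\Imm R\to\Imm\hat R$ is an isomorphism of algebras, and
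$$
\theta(b)-b=R^{-1}(b),\qquad\theta(a)=a+1.
$$
It extends to an isomorphism $K_0\to K_1$ of the fields of fractions. The next step is borrowed from the treatment of $F[x]$ in~\cite{Injective}. The fields $K_0$ and $K_1$ have the same degree $r$ over $F(a)$. Since $A\subseteq K_0+K_1$, we have $F(C)=K_0+K_1$. So $[F(C):F(a)]$ is a multiple of $r$ which is at most $2r-1$. Hence $K_0=K_1=F(C)$.

The automorphism $\theta$ has infinite order and permutes the poles of $a$, so Lemma~3b applies. If $\theta(x)=qx$, then the Laurent expansion of $\theta(a)-a$ at $x=0$ has zero constant term, a contradiction. So $\theta(x)=x+1$. Then $a-x$ is $\theta$-invariant, hence constant, and $F[a]\subseteq A\subseteq F(a)$.

If $A\neq F[a]$, then the $F[a]$-module $A$ contains some $1/(a-c)$. But every element of $A$ has the form $\theta(b)-b$, so its residues at $c+\mathbb Z$ sum to zero. This is a contradiction. \hfill$\square$

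\section{Main Theorem for splitting operators}

In this section, $F$ is algebraically closed and $A=\OO_S$.

\subsection{Complementary pairs}

Call unital subalgebras $A_1,A_2\subseteq A$ complementary if $A_1+A_2=A$ and $A_1\cap A_2=F$.

Let $A=B_1\oplus B_2$ and $1=b_1+b_2$. Then $b_1^2-b_1=b_2^2-b_2\in B_1\cap B_2=0$, so one of the summands contains $1$. If $1\in B_1$, then $B_1$ and $F\oplus B_2$ are complementary. Conversely, a complementary pair and an ideal of codimension one in one of its members give a decomposition. So we have to prove that the complementary pairs are exactly (P), (D1), and (D2).

First we check that the listed pairs are complementary.

(P) Let $f\in A$ have a pole at $p\in P$. There is a rational function $r$ with its only pole at $z(p)$ such that $f-r(z)$ is regular at $p$. The function $r(z)$ lies in $A$ and is regular at the other points of $P$. So $A=A_1+A_2$. Every nonconstant element of $A_2$ has a pole in $P$, so $A_1\cap A_2=F$.

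(D1) For $k\geq1$, the odd part of $(x-c_2)^{2k}$ with respect to $x-c_1$ has degree exactly $2k-1$. So $A_2\to A/A_1$ is onto with kernel $F$.

(D2) The algebra $A_i$ has the basis $1$, $x^k+c_i^kx^{-k}$, $k\geq1$, and $c_1^k\neq c_2^k$.

\medskip
{\bf Lemma 7}.
The members of a complementary pair are integrally closed.

{\sc Proof}.
The integral closures $\tilde A_i$ lie in $A$. By Lemma~3a, $\tilde A_1\cap\tilde A_2$ is finite-dimensional, so it equals $F$. If $g\in\tilde A_1$ and $g=g_1+g_2$ with $g_i\in A_i$, then $g_2\in\tilde A_1\cap A_2=F$. So $g\in A_1$. The same argument applies to $A_2$. \hfill$\square$

\medskip
If one member equals $F$, we have the pair (P) with $P=\emptyset$. Otherwise $A_i=\OO_{T_i}$ for nonempty subsets $T_i$ of curves $C_i$. The inclusions of the function fields define maps $\pi_i\colon C\to C_i$ of degrees $m_i$, and $\pi_i^{-1}(T_i)\subseteq S$.

\medskip
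{\bf Lemma 8}.
If $m_1=1$, then the pair has the form (P).

{\sc Proof}.
Identify $C_1$ with $C$ and put $P=S\setminus T_1$. The fibre of $\pi_2$ over each $y\in T_2$ meets $P$. Otherwise a nonconstant function with its only pole at $y$ would lie in $A_1\cap A_2$.

Let $p\in P$. Take $f\in A$ with a simple pole at $p$ and all other poles in $T_1$, and write $f=f_1+f_2$ with $f_i\in A_i$. Then $f_2$ has a simple pole at $p$ and is regular at the other points of $P$. So $\pi_2(p)\in T_2$, the map $\pi_2$ is unramified at $p$, and $p$ is the only point of $P$ in its fibre. As a function on $C_2$, the element $f_2$ has a single pole, which is simple. Hence $C_2=\PP^1$, and we take $z=\pi_2$. \hfill$\square$

\subsection{The tree of a pair}

From now on, $m_1,m_2\geq2$. We attach a graph to the pair. Its cycles play the role of the closed ``lightning bolts'' in the theory of sums of algebras of continuous functions~\cite{MOF}.

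Let $\Omega$ be the algebraically closed field of Puiseux series over $F$, with valuation $v$. An $F$-embedding $\xi$ of the function field of a curve into $\Omega$ has a centre. This is the point $y$ such that $v\circ\xi$ is a positive multiple of the order at $y$. If $u$ is a local parameter at $y$, then $\xi$ substitutes $\xi(u)$ in the Laurent expansions. Every point is the centre of some embedding.

Let $\xi\neq\xi'$ have the same centre $y$, and let $g$ have a pole of order $\nu$ at $y$. The Laurent expansion of $g$ gives two facts, the second of which uses characteristic zero.

\smallskip
(A) If $\xi(g)$ and $\xi'(g)$ have the same leading term, then $\xi'(u)/\xi(u)$ has valuation zero, and its constant term $\zeta$ satisfies $\zeta^\nu=1$.

(B) If $\xi'(u)/\xi(u)=1+\varepsilon$ with $v(\varepsilon)>0$, then $v(\xi'(g)-\xi(g))=v(\xi(g))+v(\varepsilon)$.
\smallskip

Define a bipartite graph $\Gamma$. Its vertices of type $i$ are the $F$-embeddings $F(C_i)\to\Omega$. Its edges are the $F$-embeddings $\xi\colon F(C)\to\Omega$, and the ends of $\xi$ are its two restrictions. A vertex of type $i$ has degree $m_i$.

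The graph has no cycles. Indeed, the alternating sum of the edges of a cycle would vanish on $A_1$ and on $A_2$, hence on $A$. This contradicts the linear independence of distinct homomorphisms $A\to\Omega$. So every component of $\Gamma$ is an infinite tree.

Fix $p\in S$ and a local parameter $u$ at $p$. Call an edge marked if its centre is $p$. Call the components which remain after deleting the marked edges blocks. Let $H\subseteq A$ be the space of functions with no poles outside $p$. For $f\in H$, write $f=f_1+f_2$ with $f_i\in A_i$; the summands are unique up to constants. Denote the orders of the poles of $f$ and $f_i$ at $p$ by $k(f)$ and $\nu_i(f)$, with the value $0$ if there is no pole. Call the type $i$ unbounded if $\nu_i$ is unbounded on $H$. At least one type is unbounded.

Put $w_f(\eta)=\eta(f_1)$ for vertices $\eta$ of type~1, and $w_f(\eta)=-\eta(f_2)$ for vertices of type~2. For an edge $\xi$ with ends $\eta_1,\eta_2$ of types $1,2$,
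\begin{equation}\label{cob}
w_f(\eta_1)-w_f(\eta_2)=\xi(f).
\end{equation}
If $\xi$ is not marked, then $v(\xi(f))\geq0$. So $w_f$ is constant on every block modulo series of nonnegative valuation.

\medskip
{\bf Lemma 9}.
Suppose that for some $f^0\in H$ the values of $w_{f^0}$ on an infinite set $\Sigma$ of vertices have the same leading term, of negative valuation. Then there are $\eta,\eta'\in\Sigma$ and $c>0$ such that for all $f\in H$
$$
v(w_f(\eta))\geq\min\{0,\ v(w_f(\eta')-w_f(\eta))-c\}.
$$

{\sc Proof}.
The centres of the vertices in $\Sigma$ are poles of $f^0_1$ or $f^0_2$. So infinitely many of these vertices have the same type and the same centre. By (A), two of them, $\eta\neq\eta'$, satisfy the hypothesis of (B). Take $c=v(\varepsilon)$. \hfill$\square$

\medskip
For a block $\mathcal T$, let $n_i(\mathcal T)$ be the number of marked edges whose end of type $i$ lies in $\mathcal T$.

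\medskip
{\bf Lemma 10}.
Let the type $i$ be unbounded and let $n_i(\mathcal T)\geq1$. Then $\mathcal T$ is finite, and
\begin{equation}\label{Euler}
n_1(\mathcal T)+n_2(\mathcal T)=2+\sum_{\eta\in\mathcal T}(\deg\eta-2).
\end{equation}
Moreover, all numbers $\nu_i(f)$, $f\in H$, are divisible by one integer $d_i\geq n_i(\mathcal T)$.

{\sc Proof}.
Let $\xi$ be a marked edge whose end of type $i$ lies in $\mathcal T$. On $\mathcal T$ we have $w_f\equiv\pm\xi(f_i)$ modulo series of nonnegative valuation. If $\mathcal T$ were infinite, Lemma~9 for $\Sigma=\mathcal T$ would give $v(\xi(f_i))\geq-c$ for all $f$. Then $\nu_i$ would be bounded. So $\mathcal T$ is a finite tree, and~\eqref{Euler} follows by counting its edges.

Let $\xi_1,\ldots,\xi_n$ be the edges counted by $n_i(\mathcal T)$. The series $\xi_j(f_i)$ are congruent to each other. By (A), the constant terms $\zeta_j$ of $\xi_j(u)/\xi_1(u)$ satisfy $\zeta_j^{\nu_i(f)}=1$ for all $f\in H$. They are pairwise distinct, since otherwise (B) would bound $\nu_i$. Let $d_i$ be the order of the group which they generate. \hfill$\square$

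\medskip
The next lemma says that the poles of $f_1$ and $f_2$ cannot cancel too much.

\medskip
{\bf Lemma 11}.
There is a constant $c'$ such that $\nu_i(f)\leq k(f)+c'$ for all $f\in H$ and $i=1,2$.

{\sc Proof}.
We may assume that some $f^0\in H$ has $\nu_1(f^0)=\nu_2(f^0)>k(f^0)$, as otherwise $c'=0$ works. Let $\Sigma$ be a component of $\Gamma$ containing a marked edge.

At the two ends of any marked edge, the values of $w_{f^0}$ have the same leading term, of negative valuation. By~\eqref{cob}, such a leading term is also preserved along unmarked edges. So it is the same on all of $\Sigma$. In particular, $v(\xi(u))$ has the same value $v_0$ for all marked edges $\xi$ of $\Sigma$.

For any $f\in H$, it now follows from~\eqref{cob} that the difference of any two values of $w_f$ on $\Sigma$ has valuation at least $-k(f)v_0$. By Lemma~9, $v(w_f)\geq-k(f)v_0-c$ at one vertex of $\Sigma$, and hence at all of them. At the ends of a marked edge this gives $\nu_i(f)\leq k(f)+c/v_0$. \hfill$\square$

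\medskip
{\bf Lemma 12}.
We have $m_1=m_2=2$, and both types are unbounded.

{\sc Proof}.
The space $H_k=\{f\in H\mid k(f)\leq k\}$ has dimension $k+O(1)$. Let $h_i(k)$ be the dimension of the space of polar parts at $p$ of the functions $f_i$, $f\in H_k$. If both polar parts vanish, then $f$ is constant. So
\begin{equation}\label{count}
k\leq h_1(k)+h_2(k)+O(1).
\end{equation}
For a bounded type, $h_i(k)=O(1)$. For an unbounded one, Lemmas~10 and~11 give $h_i(k)\leq k/d_i+O(1)$.

{\sc Case 1}: some block $\mathcal T$ has $n_1(\mathcal T)\geq1$ and $n_2(\mathcal T)\geq1$.
Then $\xi(f_1)\equiv-\xi'(f_2)$ for two fixed marked edges $\xi,\xi'$ and all $f\in H$. So $\nu_1$ and $\nu_2$ are proportional, and both types are unbounded. If one polar part vanishes, then so does the other. Hence $k\leq h_i(k)+O(1)$ for each $i$, and $d_1=d_2=1$. Thus $n_1(\mathcal T)=n_2(\mathcal T)=1$. By~\eqref{Euler}, all vertices of $\mathcal T$ have degree two, and both types occur among them.

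{\sc Case 2}: there is no such block.
For each unbounded type $i$, take a block $\mathcal T_i$ with $n_i(\mathcal T_i)\geq1$. By~\eqref{Euler}, $d_i\geq n_i(\mathcal T_i)\geq2$. Now~\eqref{count} forces both types to be unbounded and $d_1=d_2=2$. So $n_i(\mathcal T_i)=2$, and~\eqref{Euler} gives $m_i=2$. \hfill$\square$

\medskip
{\sc End of the proof of the Main Theorem}, c).
Let $\sigma_i$ be the involution of the double covering $\pi_i$. Lemma~12 holds for every $p\in S$. Both types are unbounded, so $\pi_i(p)\in T_i$. Hence $S=\pi_i^{-1}(T_i)$ is $\sigma_i$-invariant, and $A_i$ is the algebra of $\sigma_i$-invariants in $A$.

The components of $\Gamma$ are two-sided infinite paths. The edges of the path through $\xi$ are $\xi\circ\gamma$, where $\gamma\in G=\langle\sigma_1,\sigma_2\rangle$. So $G$ is infinite dihedral, and $\theta=\sigma_1\sigma_2$ has infinite order.

By Lemma~10, the blocks at both ends of every marked edge are finite. So a path with one marked edge has infinitely many of them. This means that the stabilizer of $p$ in $G$ is infinite. Hence every $p\in S$ is periodic under $\theta$, and Lemma~3b applies. Recall that $\sigma_i\theta\sigma_i=\theta^{-1}$.

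If $\theta(x)=x+1$, then $S=\{\infty\}$ and $\sigma_i(x)=2c_i-x$ with $c_1\neq c_2$. This is (D1). If $\theta(x)=qx$, then $S\subseteq\{0,\infty\}$ and $\sigma_i(x)=c_i/x$ with $c_1/c_2=q^{\pm1}$. By invariance, $S=\{0,\infty\}$. This is (D2). \hfill$\square$

\section{Applications}

\subsection{Polynomials and Laurent polynomials}

{\bf Corollary 2}.
Let $F$ be any field of characteristic zero.

a) The RB-operators of weight zero on $F[x]$ are exactly the maps
$$
R\Bigl(\sum_{i=0}^{n-1}x^if_i(y)\Bigr)=\sum_{i=0}^{n-1}\int_0^y r_i(t)f_i(t)\,dt,\qquad f_i\in F[t],
$$
where $y\in F[x]$ has degree $n\geq1$ and $r_0,\ldots,r_{n-1}\in F[t]$.

b) The RB-operators of weight $\lambda\neq0$ on $F[x]$ are $0$, $-\lambda\id$, the summation operators with $\deg R(1)=1$, and the splitting operators of the decompositions
$$
F\oplus(x-c)F[x],\qquad F[(x-b)^2]\oplus((x-c)^2-e)F[(x-c)^2],
$$
where $b,c,e\in F$ and $b\neq c$.

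{\sc Proof}.
Over $\bar F$ this is the Main Theorem, since for $S=\{\infty\}$ the only pair of the form (P) is $\{A,F\}$. It remains to see that the parameters are determined by $R$, so that they are Galois invariant. In b) this is clear.

In a), let $R\neq0$ and make $y$ monic. The algebra $\bar F[y]$ is the integral closure of $\bar F+\Imm R$ in its field of fractions. We have $\Imm E=r(y)\bar F[y]$ for some $r\neq0$. So $\Imm R$ consists of all $G(y)$ with $G(0)=0$ and $r\mid G'$. By the Chinese remainder theorem, $0$ is the only common root of these $G$. Hence $R$ determines $y$, and then also $E=dR/dy$. \hfill$\square$

\medskip
The injective operators in a) have $n=1$, which is the theorem of~\cite{GP}. The injective operators in b) are those of~\cite{Injective}.

\medskip
{\bf Corollary 3}.
Let $F$ be algebraically closed and $A=F[x,x^{-1}]$. The nonzero RB-operators of weight zero on $A$ are the integrals from the Main Theorem, where $y$ has poles at both $0$ and $\infty$. All RB-operators of nonzero weight are splitting. Up to $x\mapsto x^{-1}$, they come from the pairs $\{A,F\}$, (D2), and
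$$
\{F[x],\ F[x^{-1}+g(x)]\},\qquad g\in F[x].
$$

{\sc Proof}.
In (P), the sets $P=\emptyset$ and $P=S$ give $\{A,F\}$. For $P=\{0\}$, we may assume that $z(0)=\infty$. Then $z$ has a simple pole at $0$ and no other poles in $F^*$. \hfill$\square$

\subsection{Beyond curves}

{\bf Remark 2}.
By the Main Theorem, an RB-operator on $\OO_S$ has no eigenvalues outside $\{0,-\lambda\}$. This fails in dimension two. The derivation $\partial_x+y\partial_y$ maps the ideal $(x,y)$ bijectively onto $F[x,y]$. Its inverse is an RB-operator of weight zero with the eigenvalues $1/k$, $k\geq1$.

\medskip
Our results leave open the operators of nonzero weight on general domains of dimension at least two. If a domain $A$ maps onto $F[x]$, then $A=F[a]\oplus I$ for an ideal $I$. Summation on $F[a]$, extended by zero on $I$, is then a non-splitting RB-operator. Theorem~3 proves the converse in dimension one.

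\medskip
{\bf Conjecture}.
A finitely generated domain over an algebraically closed field of characteristic zero has a non-splitting RB-operator of nonzero weight if and only if it maps onto $F[x]$.

\medskip
The fact (B) of~\S6 fails in positive characteristic, which leads to the following problem.

\medskip
{\bf Question}.
Let $F$ be algebraically closed of characteristic $p>0$. Is $\{F[x],F\}$ the only complementary pair in $F[x]$?

\begin{thebibliography}{99}

\bibitem{Baxter}
G.~Baxter, An analytic problem whose solution follows from a simple algebraic identity, Pacific J. Math. {\bf 10} (1960), 731--742.

\bibitem{Unital}
V.~Gubarev, Rota---Baxter operators on unital algebras, arXiv:1805.00723.

\bibitem{Spectrum}
V.~Gubarev, Spectrum of Rota---Baxter operators, arXiv:2006.02654.

\bibitem{Injective}
V.~Gubarev, Injective Rota---Baxter operators of weight 1 on $F[x]$, arXiv:2608.12981.

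\bibitem{Extremal}
V.~Gubarev, Extremal Rota---Baxter operators on matrix algebras, arXiv:2609.05647.

\bibitem{GP}
V.~Gubarev, A.~Perepechko, Injective Rota---Baxter operators of weight zero on $F[x]$, Mediterr. J. Math. {\bf 18} (2021).

\bibitem{Guo}
L.~Guo, An Introduction to Rota---Baxter Algebra, International Press, 2012.

\bibitem{Karr}
M.~Karr, Summation in finite terms, J. ACM {\bf 28} (1981), 305--350.

\bibitem{Khod}
A.~Khodzitskii, Monomial Rota---Baxter operators of nonzero weight on $F[x,y]$ coming from averaging operators, arXiv:2210.15953.

\bibitem{Laurent}
A.~Khodzitskii, Monomial Rota---Baxter and averaging operators on $F[x,x^{-1}]$, arXiv:2607.29312.

\bibitem{MOF}
D.~E.~Marshall, A.~G.~O'Farrell, Approximation by a sum of two algebras. The lightning bolt principle, J. Funct. Anal. {\bf 52} (1983), 353--368.

\bibitem{Miller}
J.~B.~Miller, Some properties of Baxter operators, Acta Math. Acad. Sci. Hungar. {\bf 17} (1966), 387--400.

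\bibitem{Ostrowski}
A.~Ostrowski, Sur les relations alg\'ebriques entre les int\'egrales ind\'efinies, Acta Math. {\bf 78} (1946), 315--318.

\bibitem{Rota}
G.-C.~Rota, Baxter algebras and combinatorial identities I, II, Bull. Amer. Math. Soc. {\bf 75} (1969), 325--334.

\bibitem{Yu}
H.~Yu, Classification of monomial Rota---Baxter operators on $k[x]$, J. Algebra Appl. {\bf 15} (2016).

\bibitem{ZGR}
S.~Zheng, L.~Guo, M.~Rosenkranz, Rota---Baxter operators on the polynomial algebra, integration, and averaging operators, Pacific J. Math. {\bf 275} (2015), 481--507.

\end{thebibliography}

\end{document}
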